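\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\Qb{{\overline\Q}}
\newcommand\Ql{{\overline\Q}_\ell}
\newcommand\cO{\mathcal O}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\newcommand\D{\mathcal D}
\newcommand\ab{{\mathrm{ab}}}
\newcommand\tors{{\mathrm{tors}}}
\newcommand\End{\operatorname{End}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Res{\operatorname{Res}}
\newcommand\Frob{\operatorname{Frob}}
\newcommand\p{\mathfrak p}

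\subjclass[2020]{Primary 11G10, Secondary 11G15, 11F11, 11F41}

\title[Strongly modular abelian varieties]{Strongly modular abelian varieties: complex multiplication and Hilbert newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize all the abelian varieties, over all number fields, whose $L$-function is a product of $L$-functions of classical newforms. Guitart--Quer and Brunault treated the varieties without complex multiplication, for which the field must be abelian. In general, the fields that occur are those contained in an abelian extension of an imaginary quadratic field.

The criterion comes from a theorem on the restriction of scalars of any simple abelian variety along any extension of number fields. That theorem also gives a criterion for Hilbert newforms over a fixed totally real field, and an unconditional geometric description of the varieties whose $L$-function is a quotient of products of $L$-functions of Hilbert newforms. In the last section we find, for every singular modulus, all the fields over which it is the invariant of a strongly modular elliptic curve.
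\end{abstract}

\maketitle

\section{Introduction}

Number fields are regarded as subfields of $\Qb\subset\C$. We write $G_K$ for $\Gal(\Qb/K)$ and $K^\ab$ for the maximal abelian extension of $K$. Abelian varieties are nonzero and are considered up to isogeny, so $\Hom_K$ and $\End_K$ denote $\Q$-vector spaces of morphisms defined over $K$. A variety $B/K$ is called \emph{simple} if it is simple over $K$, and the word \emph{geometric} refers to $B_\Qb$. A \emph{newform} over a totally real field $k$ is a cuspidal Hilbert newform of parallel weight two, with any level and character. For $k=\Q$ it is a weight two newform for some $\Gamma_1(N)$.

By the work of Ribet \cite{ribet} and Khare--Wintenberger \cite{kw}, the $L$-function of an abelian variety over $\Q$ is a product of $L$-functions of newforms exactly when the variety is of $\GL_2$-type. Guitart and Quer \cite{gq} asked which varieties over a number field $K$ have an $L$-function of this shape, and named them strongly modular. We use their definition, and allow a totally real base field.

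\begin{definition}\label{def:strong}
Let $k\subseteq K$ be number fields, with $k$ totally real. An abelian variety $B/K$ is \emph{strongly modular over $K/k$} if there are newforms $f_1,\dots,f_m$ over $k$ such that
$$\prod_{\mathfrak P\mid\p}L_{\mathfrak P}(B/K,s)=\prod_{i=1}^m L_\p(f_i,s)$$
for all but finitely many primes $\p$ of $k$. When $k=\Q$ we just say that $B/K$ is \emph{strongly modular}.
\end{definition}

Admitting classical newforms of other weights would change nothing, because the inverse roots of the Euler factor of $L(B/K,s)$ at a good rational prime $p$ have absolute value $\sqrt p$.

The main theorem of Guitart and Quer \cite[Theorem 5.3]{gq} concerns a simple variety $B$ with no geometric CM factor over a Galois number field $K$. It says that $B$ is strongly modular if and only if $K/\Q$ is abelian, $B$ is a $K$-building block, and a $2$-cocycle formed from the isogenies between the conjugates of $B$ is symmetric. Brunault \cite[Theorem 20]{brunault} showed that $K$ need not be assumed Galois: if the newforms have no CM, then $K/\Q$ is automatically abelian.

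With complex multiplication these conclusions fail. The curve $Y^2=X^3+1$ is strongly modular over the non-Galois field $\Q(\sqrt[3]2)$. The curve $Y^2=X^3+2+\sqrt{-3}$ is strongly modular over $\Q(\sqrt{-3})$, but is not isogenous over that field to its conjugate.

The purpose of this paper is to give a criterion with no hypothesis on $B$ or on $K$, and to extend it to other base fields. Let $K/k$ be any extension of number fields and let $B/K$ be any simple abelian variety. A geometric simple factor $C$ of $B$ determines an integer $n$, for which $C$ is of $\GL_n$-type, and a field $M\supseteq k$, the field of moduli up to isogeny of $C$ with its endomorphisms. Every irreducible constituent of the Tate module of $\Res_{K/k}B$ has dimension divisible by
$$d=n\,[M:k].$$
Theorem \ref{thm:general} states that all these dimensions equal $d$ if and only if $KM/M$ is abelian and the relevant simple factor of $B_{KM}$ is a building block for $KM/M$ with symmetric cocycle. Strong modularity is the case $d=2$, and this gives our main result, Theorem \ref{thm:main}. The theorems of Guitart--Quer and Brunault belong to the case $n=2$, $M=k=\Q$. The remaining possibility, $n=1$ and $[M:k]=2$, accounts for complex multiplication. The complete answer for classical newforms is spelled out in Corollary \ref{cor:classical}.

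One can also let the totally real field vary, and ask which $L$-functions of abelian varieties can be expressed at all by multiplying and dividing $L$-functions of Hilbert newforms. Theorem \ref{thm:quotients} answers this with the same geometric conditions, applied over one explicit totally real field. It assumes no modularity.

Several ingredients are due to others. Building blocks and their cocycles go back to Ribet \cite{ribet}, Pyle \cite{pyle} and Quer \cite{quer}. They were studied over other base fields and for $\GL_n$-type by Guitart \cite{guitart} and by Fit\'e, Florit and Guitart \cite{ffg}. Where \cite{gq} computes the endomorphism algebra of the restriction of scalars, we apply Clifford theory to Tate modules; see \cite{patrikis} for this way of decomposing Galois representations. For CM elliptic curves over fields containing the CM field $M$, the condition that the torsion be abelian over $M$ is due to Shimura \cite[Theorem 7.44]{shimura-book}. Goldstein and Schappacher \cite[\S4]{gs} related it to the restriction of scalars, and its connection with quotients of $J_1(N)$ is studied in \cite{shimura-cm,wortmann,murabayashi,gl}. Corollary \ref{cor:torsion} should be seen as the general form of their criterion. Theorem \ref{thm:quotients} rests on Taylor's potential modularity theorem and his use of Brauer induction \cite{taylor-fm}.

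The last section treats the existence of strongly modular models, which for elliptic curves without CM was studied by Quer \cite{quer} and by Bruin and Ferraguti \cite{bf}. Let $j$ be a singular modulus of discriminant $\Delta$ and put $M=\Q(\sqrt\Delta)$. We show that $j$ has a strongly modular model over exactly the number fields between $\Q(j)$ and $M^\ab$, unless $\Delta=-4m$ with $m>1$ a product of primes congruent to $1$ modulo $4$. For those discriminants there is no such model over $\Q(j)$, and we determine the fields over which there is one.

\subsubsection*{Remark on modularity over totally real fields.}
For a fixed base field $k\neq\Q$ and a variety without CM, one of the necessary and sufficient conditions of Theorem \ref{thm:main} is that $C$ be a geometric factor of some modular abelian variety over $k$. This condition is redundant if and only if all varieties of $\GL_2$-type over $k$ are modular. We neither prove nor assume that statement.

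\section{Strong modularity and $\GL_r$-type}

In this section we translate Definition \ref{def:strong} into a property of Tate modules. Fix a prime $\ell$ and an isomorphism $\Ql\simeq\C$. Representations are continuous and finite-dimensional over $\Ql$, and a \emph{constituent} is an irreducible subrepresentation. For $K\subseteq L$ we write $X|_L$ and $\Ind_L^K$ for restriction and induction between $G_K$ and $G_L$. Both operations preserve semisimplicity.

For an abelian variety $B/K$ put $V(B)=T_\ell(B)\otimes_{\Z_\ell}\Ql$. Then $V(\Res_{K/k}B)=\Ind_K^kV(B)$, see \cite{milne}. By Faltings \cite{faltings}, $V(B)$ is semisimple and
\begin{equation}\label{eq:faltings}
\Hom_K(A,B)\otimes_\Q\Ql=\Hom_{G_K}(V(A),V(B)).
\end{equation}

\begin{definition}
Let $B$ be a simple abelian variety over $K$, a number field or $\Qb$. Let $E$ be the center of $\D=\End_K(B)$ and let $t=[\D:E]^{1/2}$. We put
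$$r_K(B)=\frac{2\dim B}{t\,[E:\Q]}.$$
An abelian variety over $K$ is \emph{of $\GL_r$-type} if $r_K(B)=r$ for each of its simple factors $B$.
\end{definition}

\begin{lemma}\label{lem:constituents}
Let $B$ be a simple abelian variety over a number field $K$.
\begin{enumerate}
\item For each embedding $\iota\colon E\to\Ql$, the subspace of $V(B)$ on which $E$ acts through $\iota$ is isomorphic to $W_\iota^t$. The $W_\iota$ are irreducible, pairwise non-isomorphic, and of dimension $r_K(B)$. Moreover $t$ divides $r_K(B)$.
\item If $K$ has a real place, then $2t$ divides $r_K(B)$, and the complex conjugations in $G_K$ have trace zero on each $W_\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:faltings} the commutant of $G_K$ is $\D\otimes\Ql\simeq\prod_\iota\operatorname M_t(\Ql)$. So the eigenspaces of $E$ are the isotypic components of $V(B)$, each with multiplicity $t$. The homology $H=H_1(B(\C),\Q)$ is a vector space over $\D$. Hence every eigenspace has dimension $2\dim B/[E:\Q]$, and $t^2[E:\Q]$ divides $2\dim B$. This proves (1).

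If $H$ is formed using a real place, complex conjugation splits it into two $\D$-subspaces $H^+$ and $H^-$, each of dimension $\dim B$ over $\Q$. This gives both claims in (2).
\end{proof}

Thus $A$ is of $\GL_r$-type if and only if all the constituents of $V(A)$ have dimension $r$. A simple variety $B$ is of $\GL_1$-type when $\End_K(B)$ is a field of degree $2\dim B$. Over a totally real field, it is of $\GL_2$-type when $\End_K(B)$ is a field of degree $\dim B$, in agreement with \cite{ribet,gq}.

Every newform $f$ over $k$ has an irreducible two-dimensional representation $\rho_f$ of $G_k$, with $L_\p(f,s)^{-1}=\det(1-\rho_f(\Frob_\p)\mathrm N\p^{-s})$ for almost all $\p$, see \cite{taylor-hmf}. If $\chi$ is a character of $G_k$ of finite order, then $\rho_f\otimes\chi$ is again attached to a newform. The next statement is the relative form of \cite[Proposition 2.4]{gq}.

\begin{proposition}\label{prop:strong}
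A variety $B/K$ is strongly modular over $K/k$ if and only if every constituent of $\Ind_K^kV(B)$ is isomorphic to some $\rho_f$. In that case $\Res_{K/k}B$ is of $\GL_2$-type. Conversely, if $\Res_{K/\Q}B$ is of $\GL_2$-type, then $B/K$ is strongly modular.
\end{proposition}

\begin{proof}
The left side in Definition \ref{def:strong} is the Euler factor of $\Ind_K^kV(B)$ at $\p$. By Chebotarev's theorem and semisimplicity, the definition says that $\Ind_K^kV(B)\simeq\bigoplus\rho_{f_i}$. This proves the first two assertions. The last one holds because a simple variety of $\GL_2$-type over $\Q$ is isogenous to Shimura's variety $A_f$ for some newform $f$, by \cite[Theorem 4.4]{ribet} and \cite{kw}.
\end{proof}

In particular, strong modularity can be checked on the simple factors. For CM varieties we have a supply of newforms over every totally real field.

\begin{lemma}\label{lem:theta}
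Let $M$ be a totally imaginary quadratic extension of a totally real field $k$, let $A/M$ be an abelian variety, and let $Y$ be a one-dimensional constituent of $V(A)$. Then $\Ind_M^kY\simeq\rho_f$ for a newform $f$ over $k$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:constituents}, $Y$ comes from a simple factor of $A$ with complex multiplication defined over $M$. By the theory of complex multiplication \cite[\S7]{serre-tate}, there is an algebraic Hecke character $\psi$ of $M$ with $Y(\Frob_{\mathfrak P})=\psi(\mathfrak P)$ for almost all $\mathfrak P$. Its infinity type $\sum n_\varphi\varphi$ satisfies $n_\varphi\geq0$ and $n_\varphi+n_{\bar\varphi}=1$. The theta series of such a character is a newform over $k$ of parallel weight two, whose Euler factor at $\p$ is the product of those of $\psi$ above $\p$, see \cite[\S12]{jl}.
\end{proof}

\section{Fields of moduli}

Let $B$ be a simple abelian variety over $K$, a number field or $\Qb$, and let $\sigma\in G_\Q$ satisfy $\sigma K=K$. A $K$-isogeny $\mu\colon{}^\sigma\!B\to B$ is \emph{compatible} if $\mu\circ{}^\sigma\varphi=\varphi\circ\mu$ for all $\varphi\in\End_K(B)$. For a representation $W$ of $G_K$ we put ${}^\sigma W(\tau)=W(\sigma^{-1}\tau\sigma)$.

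\begin{lemma}\label{lem:compatible}
Let $K$ be a number field and let $W$ be any constituent of $V(B)$. There is a compatible $K$-isogeny ${}^\sigma\!B\to B$ if and only if ${}^\sigma W\simeq W$.
\end{lemma}

\begin{proof}
Write $W=W_\iota$, and let $E$ act on ${}^\sigma\!B$ by $x\mapsto{}^\sigma x$. Applying $\sigma$ to torsion points gives a linear isomorphism $\sigma_*\colon V(B)\to V({}^\sigma\!B)$. It satisfies $\sigma_*\varphi={}^\sigma\varphi\,\sigma_*$ for $\varphi\in\D$, and $\tau\sigma_*=\sigma_*(\sigma^{-1}\tau\sigma)$ for $\tau\in G_K$. So the $\iota$-eigenspace of $V({}^\sigma\!B)$ is isomorphic to $({}^\sigma W)^t$. A compatible isogeny identifies it with $W^t$.

Conversely, suppose that ${}^\sigma W\simeq W$. An isomorphism between the two $\iota$-eigenspaces, extended by zero, is a nonzero solution in $\Hom_K({}^\sigma\!B,B)\otimes\Ql$ of the equations $\mu\circ{}^\sigma x=x\circ\mu$ for $x\in E$. These equations are linear over $\Q$, so they have a nonzero solution $\mu\in\Hom_K({}^\sigma\!B,B)$. It is an isogeny because $B$ is simple. By the Skolem--Noether theorem, the $E$-algebra automorphism $\varphi\mapsto\mu\circ{}^\sigma\varphi\circ\mu^{-1}$ of $\D$ is $\varphi\mapsto u^{-1}\varphi u$ for some $u\in\D^*$. Then $u\circ\mu$ is compatible.
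\end{proof}

\begin{definition}
Let $C/\Qb$ be a simple abelian variety. The $\sigma\in G_\Q$ for which there is a compatible isogeny ${}^\sigma C\to C$ form an open subgroup. We call its fixed field $M_C$ the \emph{field of moduli} of $C$, and we put $n_C=r_\Qb(C)$.
\end{definition}

Choose a model of $C$ over a Galois number field over which all its endomorphisms are defined, and let $U$ be a constituent of $V(C)$. By Lemma \ref{lem:constituents}, $U$ has dimension $n_C$ and stays irreducible on every open subgroup. Lemma \ref{lem:compatible}, applied over all larger Galois number fields, shows that
\begin{equation}\label{eq:stabilizer}
\sigma\in G_{M_C}\quad\Longleftrightarrow\quad{}^\sigma U\simeq U\ \text{ on some open subgroup.}
\end{equation}
We say that a representation \emph{lies over $U$} if it contains $U$ after restriction to some open subgroup. If $A$ is geometrically isogenous to a power of $C$, each constituent of $V(A)$ lies over some constituent of $V(C)$.

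\begin{lemma}\label{lem:clifford}
Let $k$ be a number field and $M=kM_C$. Let $Y$ be an irreducible representation of $G_M$ lying over $U$. Then $Y$ is isomorphic to a power of $U$ on some open subgroup, and $\Ind_M^kY$ is irreducible.
\end{lemma}

\begin{proof}
Take a Galois number field $N\supseteq M$ such that $Y|_N$ contains $U|_N$. Since $Y$ is irreducible, $Y|_N$ is a sum of conjugates ${}^\sigma U|_N$ with $\sigma\in G_M$. By \eqref{eq:stabilizer} we may enlarge $N$ so that $Y|_N\simeq U^e$.

Now $\Ind_M^kY=\bigoplus_{\sigma\in G_k/G_M}\sigma Y$, and $\sigma Y\simeq({}^\sigma U)^e$ on $G_N$. By \eqref{eq:stabilizer} these summands are the isotypic components for $G_N$. A nonzero $G_k$-subrepresentation therefore meets one of them. Hence it meets $Y$, so it contains $Y$ and all its translates.
\end{proof}

\subsection*{The data attached to a simple variety.}
Let $K/k$ be an extension of number fields and let $B/K$ be simple. Choose a simple factor $C$ of $B_\Qb$, and put
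\begin{equation}\label{eq:data}
n=n_C,\qquad M=kM_C,\qquad L=KM,\qquad d=n\,[M:k].
\end{equation}
Choose also a simple factor $B'$ of $B_L$ that has $C$ as a geometric factor. Since $B$ is simple, $G_K$ permutes the isogeny classes of its geometric simple factors transitively. So $n$ and $d$ do not depend on the choices.

\begin{proposition}\label{prop:reduction}
The varieties $B'$ and $\Res_{L/M}B'$ are geometrically isogenous to powers of $C$. Up to isomorphism, the constituents of $\Ind_K^kV(B)$ are exactly the representations $\Ind_M^kY$, where $Y$ is a constituent of $\Ind_L^MV(B')$. Their dimensions are divisible by $d$.
\end{proposition}

\begin{proof}
The geometric simple factors of $B'$ are $G_L$-conjugates of $C$, and those of $\Res_{L/M}B'$ are $G_M$-conjugates of $C$. All of them are isogenous to $C$, because $M\supseteq M_C$.

Let $X$ be a constituent of $V(B')$. Since $L=KM_C$, Lemma \ref{lem:clifford} with $K$ in place of $k$ shows that $\Ind_L^KX$ is irreducible. As $X$ occurs in $V(B)|_L$, Frobenius reciprocity shows that $\Ind_L^KX$ is a constituent of $V(B)$. In the other direction, the simple variety $B$ is a factor of $\Res_{L/K}B'$, because
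$$\Hom_K(B,\Res_{L/K}B')=\Hom_L(B_L,B')\neq0.$$
So $V(B)$ and $\Ind_L^KV(B')$ have the same constituents. Hence so do $\Ind_K^kV(B)$ and $\Ind_M^k\Ind_L^MV(B')$. Finally, by Lemma \ref{lem:clifford}, each constituent $Y$ of $\Ind_L^MV(B')$ has dimension divisible by $n$, and $\Ind_M^kY$ is irreducible.
\end{proof}

\begin{lemma}\label{lem:dtwo}
Suppose that $k$ is totally real. Then $d\geq2$, with equality exactly in the following two cases:
\begin{enumerate}
\item $n=2$ and $M=k$;
\item $C$ has complex multiplication and $M$ is a totally imaginary quadratic extension of $k$.
\end{enumerate}
For $k=\Q$, the second case means that $C$ is an elliptic curve with complex multiplication by $M$.
\end{lemma}

\begin{proof}
We have $n=1$ if and only if $C$ has complex multiplication. Suppose this is so, and let $(F,\Phi)$ be its CM type. We use the basic facts on CM types in \cite[\S\S6--8]{shimura-cmbook}. The conjugate ${}^\sigma C$ has type $(F,\sigma\Phi)$, and the type determines the variety up to $F$-linear isogeny. So $M_C$ is the reflex field of $(F,\Phi)$, which is totally imaginary. In particular $M\neq k$, and the first assertions follow. Since $C$ is simple, $F$ is the reflex field of the reflex type. Therefore $M_C$ is quadratic if and only if $F$ is, and then $M_C\simeq F$.
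\end{proof}

\section{$L/M$-building blocks}

We now adapt the $K$-building blocks of \cite[\S4]{gq} to any base field and any value of $n$.

\begin{definition}\label{def:block}
Let $L/M$ be a Galois extension of number fields with group $G$. A simple abelian variety $B'/L$ is an \emph{$L/M$-building block} if
\begin{enumerate}
\item there is a compatible $L$-isogeny $\mu_g\colon{}^g\!B'\to B'$ for every $g\in G$, and
\item $r_L(B')=n_C$, where $C$ is a geometric simple factor of $B'$.
\end{enumerate}
\end{definition}

Let $B'$ be such a variety and let $E$ be the center of $\End_L(B')$. Take $\mu_1=1$ and define
$$c_{B'/L}(g,h)=\mu_g\circ{}^g\!\mu_h\circ\mu_{gh}^{-1}.$$
By compatibility this element commutes with $\End_L(B')$, so it lies in $E^*$, and $c_{B'/L}$ is a $2$-cocycle for the trivial action. Each $\mu_g$ is unique up to $E^*$, so the class $[c_{B'/L}]\in H^2(G,E^*)$ is well defined. When $G$ is abelian, we call the class \emph{symmetric} if $c_{B'/L}(g,h)=c_{B'/L}(h,g)$ for all $g,h$. This does not depend on the representative.

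We note the following:
\begin{itemize}
\item A $K$-building block in the sense of \cite{gq} is a $K/\Q$-building block with $n_C=2$, and has the same cohomology class.
\item If $C$ has complex multiplication, condition (2) says that $\End_L(B')$ is a field of degree $2\dim B'$.
\item Only the endomorphisms defined over $L$ enter condition (1).
\end{itemize}

\begin{lemma}\label{lem:extension}
Let $B'$ be an $L/M$-building block with $G$ abelian, and let $X$ be any constituent of $V(B')$. Then $X$ extends to a representation of $G_M$ if and only if $[c_{B'/L}]$ is symmetric.
\end{lemma}

\begin{proof}
Let $E$ act on $X$ through $\iota$, and write $c=c_{B'/L}$. For $\sigma\in G_M$ with image $g\in G$, put $P(\sigma)=\mu_g\circ\sigma_*\in\GL(V(B'))$. By compatibility, $P(\sigma)$ commutes with $\End_L(B')\otimes\Ql$. It therefore preserves $X$, which is the image of an idempotent of this algebra. From now on we restrict $P$ to $X$. On $G_L$ it is the given action, and if $\sigma,\tau\in G_M$ have images $g,h$, then
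$$P(\sigma)P(\tau)=\mu_g\circ{}^g\!\mu_h\circ(\sigma\tau)_*=\iota(c(g,h))\,P(\sigma\tau).$$

If $\iota(c(g,h))=\alpha(g)\alpha(h)\alpha(gh)^{-1}$ for some $\alpha\colon G\to\Ql^*$, then $\sigma\mapsto\alpha(g)^{-1}P(\sigma)$ is a representation extending $X$. Conversely, let $Y$ extend $X$. Since $c(1,g)=c(g,1)=1$, conjugation by $P(\sigma)$ and by $Y(\sigma)$ have the same effect on the image of $G_L$. By Schur's lemma $P(\sigma)Y(\sigma)^{-1}$ is a scalar $\alpha(g)$, depending only on $g$, and $\iota\circ c$ is the coboundary of $\alpha$.

So $X$ extends if and only if $\iota\circ c$ is a coboundary. Coboundaries on an abelian group are symmetric. A symmetric cocycle defines a commutative extension of $G$ by $\Ql^*$, which splits because $\Ql^*$ is divisible.
\end{proof}

The next lemma is the source of the condition on the field. The extension in it is not assumed to be Galois.

\begin{lemma}\label{lem:abelian}
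Let $L/M$ be an extension of number fields, and let $Y$ be a representation of $G_M$ that is irreducible on every open subgroup.
\begin{enumerate}
\item If $Y'$ is a representation of $G_M$ with $Y'|_L\simeq Y|_L$, then $Y'\simeq Y\otimes\chi$ for a character $\chi$ of $G_M$ that is trivial on $G_L$.
\item If all the constituents of $\Ind_L^M(Y|_L)$ have dimension $\dim Y$, then $L/M$ is abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the Galois closure of $L/M$. The space $\Hom_{G_N}(Y,Y')$ is a line, spanned by a $G_L$-isomorphism. So $G_M$ acts on it by a character $\chi$ trivial on $G_L$, and $Y'\simeq Y\otimes\chi$. This proves (1).

In the situation of (2), Frobenius reciprocity shows that each constituent restricts to $Y|_L$ and occurs with multiplicity one. Counting dimensions, there are $[L:M]$ pairwise non-isomorphic constituents. By (1), $G_M$ has at least $[L:M]$ characters trivial on $G_L$. The number of such characters is $[L\cap M^\ab:M]$, so $L\subseteq M^\ab$.
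\end{proof}

\section{Strongly modular abelian varieties}

We begin with the statement that holds over any base field and for any value of $d$.

\begin{theorem}\label{thm:general}
Let $K/k$ be an extension of number fields and let $B/K$ be a simple abelian variety. Let $M,L,d$ and $B'$ be as in \eqref{eq:data}. Then $\Res_{K/k}B$ is of $\GL_d$-type if and only if $L/M$ is abelian, $B'$ is an $L/M$-building block, and $[c_{B'/L}]$ is symmetric.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:reduction}, $\Res_{K/k}B$ is of $\GL_d$-type if and only if every constituent of $\Ind_L^MV(B')$ has dimension $n$.

Suppose that this holds, and let $Y$ be one of these constituents. By Lemma \ref{lem:clifford}, $Y$ is isomorphic on an open subgroup to a constituent of $V(C)$. So it is irreducible on every open subgroup. By Frobenius reciprocity $X=Y|_L$ is a constituent of $V(B')$, whence $r_L(B')=n$. All the constituents of $\Ind_L^MX$ have dimension $n$, so $L/M$ is abelian by Lemma \ref{lem:abelian}. Since $X$ extends to $G_M$, we have ${}^\sigma X\simeq X$ for all $\sigma\in G_M$, and Lemma \ref{lem:compatible} provides compatible $L$-isogenies. Thus $B'$ is an $L/M$-building block. Its class is symmetric by Lemma \ref{lem:extension}.

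Conversely, assume the three conditions. Every constituent $X$ of $V(B')$ has dimension $n$, and by Lemma \ref{lem:extension} it extends to a representation $Y$ of $G_M$. Then $\Ind_L^MX=\bigoplus_\chi Y\otimes\chi$, where $\chi$ runs over the characters of $\Gal(L/M)$. The summands are irreducible of dimension $n$.
\end{proof}

For $k$ totally real, we say that a simple variety $C/\Qb$ is \emph{modular over $k$} if it is a geometric factor of some $A/k$ that is strongly modular over $k/k$. For $k=\Q$ this is Pyle's notion of modularity. It depends only on the geometric isogeny class of $C$. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $K/k$ be an extension of number fields with $k$ totally real, and let $B/K$ be a simple abelian variety. Let $C,M,L,d$ and $B'$ be as in \eqref{eq:data}, and consider the following conditions:
\begin{enumerate}
\item[(a)] $d=2$;
\item[(b)] the extension $L/M$ is abelian;
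\item[(c)] $B'$ is an $L/M$-building block and $[c_{B'/L}]$ is symmetric.
\end{enumerate}
They hold if and only if $\Res_{K/k}B$ is of $\GL_2$-type.

If $k=\Q$, or if $C$ has complex multiplication, then $B$ is strongly modular over $K/k$ if and only if \textup{(a)--(c)} hold. In all cases, $B$ is strongly modular over $K/k$ if and only if \textup{(a)--(c)} hold and $C$ is modular over $k$.
\end{theorem}

\begin{proof}
Put $A=\Res_{K/k}B$. If $A$ is of $\GL_2$-type, then $d$ divides $2$ by Proposition \ref{prop:reduction}, so $d=2$ by Lemma \ref{lem:dtwo}. The first assertion now follows from Theorem \ref{thm:general}.

Suppose that $B$ is strongly modular over $K/k$. By Proposition \ref{prop:strong}, $A$ is of $\GL_2$-type and is strongly modular over $k/k$. So (a)--(c) hold, and the geometric factor $C$ of $A$ is modular over $k$.

Now assume (a)--(c). If $k=\Q$, then $B$ is strongly modular by Proposition \ref{prop:strong}. If $C$ has complex multiplication, then $M/k$ is a totally imaginary quadratic extension by Lemma \ref{lem:dtwo}. By Proposition \ref{prop:reduction}, each constituent of $V(A)$ is induced from a one-dimensional constituent of $V(\Res_{L/M}B')$, and Lemma \ref{lem:theta} applies.

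There remains the case in which $n=2$, $M=k$, and $C$ is assumed to be modular over $k$. Let $Y$ be a constituent of $V(A)$. It has dimension two, so on an open subgroup it is isomorphic to a constituent $U$ of $V(C)$. Since $C$ is modular over $k$, some $\rho_f$ lies over $U$. Hence $Y\simeq\rho_f$ on an open subgroup. By Lemma \ref{lem:abelian}(1), $Y$ is a twist of $\rho_f$ by a character of finite order, so it is attached to a newform.
\end{proof}

\subsection*{Classical newforms.}
For $k=\Q$ the theorem takes the following form, in which fields of moduli no longer appear. Case (1) is the one known from \cite{gq,brunault}.

\begin{corollary}\label{cor:classical}
A simple abelian variety $B$ over a number field $K$ is strongly modular if and only if one of the following holds.
\begin{enumerate}
\item The variety $B$ is of $\GL_2$-type over $K$ and has no geometric CM factor. The extension $K/\Q$ is abelian, there are compatible $K$-isogenies ${}^g\!B\to B$ for all $g\in\Gal(K/\Q)$, and their cocycle is symmetric.
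\item The variety $B$ is geometrically isogenous to a power of an elliptic curve with complex multiplication by a field $M$, and $L=KM$ is abelian over $M$. For one (equivalently, every) simple factor $B'$ of $B_L$, the algebra $\End_L(B')$ is a field of degree $2\dim B'$, there are compatible $L$-isogenies ${}^g\!B'\to B'$ for all $g\in\Gal(L/M)$, and their cocycle is symmetric.
\end{enumerate}
\end{corollary}

\begin{proof}
These are conditions (a)--(c) in the two cases of Lemma \ref{lem:dtwo}. We only have to check that (1) implies $n=2$ and $M_C=\Q$. Proposition \ref{prop:reduction} with $k=K$ shows that $n$ divides $r_K(B)=2$, and $n\neq1$ because $C$ has no CM. So some constituent $W$ of $V(B)$ is isomorphic on an open subgroup to a constituent of $V(C)$. By Lemma \ref{lem:compatible}, ${}^\sigma W\simeq W$ for all $\sigma\in G_\Q$. Then \eqref{eq:stabilizer} gives $M_C=\Q$.
\end{proof}

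Case (2) can also be read from the torsion points.

\begin{corollary}\label{cor:torsion}
Let $B/K$ be geometrically isogenous to a power of an elliptic curve with complex multiplication by $M$. Then $B$ is strongly modular if and only if $K(B_\tors)\subseteq M^\ab$.
\end{corollary}

\begin{proof}
We may assume that $B$ is simple. The group $J=\Gal(\Qb/M^\ab)$ is normal in $G_\Q$. So it acts trivially on $V=\Ind_K^\Q V(B)$ if and only if it lies in $G_K$ and acts trivially on $V(B)$. This says that $K(B[\ell^\infty])\subseteq M^\ab$.

If $B$ is strongly modular, the constituents of $V$ are induced from characters of $G_M$, by Proposition \ref{prop:reduction}. Thus $J$ acts trivially on $V$, and this holds for every $\ell$. Conversely, if $J$ acts trivially, then $G_M$ acts on $V$ through an abelian group. The constituents of $V$ then have dimension at most $2$, and exactly $2$ by Lemma \ref{lem:constituents}(2). Now apply Proposition \ref{prop:strong}.
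\end{proof}

\begin{corollary}
There is a strongly modular abelian variety over $K$ if and only if $K\subseteq M^\ab$ for some imaginary quadratic field $M$.
\end{corollary}

\begin{proof}
The condition is necessary by Corollary \ref{cor:classical}, since $\Q^\ab\subseteq M^\ab$ for every $M$. Conversely, by \cite{shimura-cm} there is a newform $f$ such that $A_f$ is geometrically isogenous to a power of an elliptic curve with CM by $M$. Corollary \ref{cor:torsion} over $\Q$ shows that the torsion of $A_f$ is defined over $M^\ab$. The same corollary over $K$ then shows that $(A_f)_K$ is strongly modular.
\end{proof}

\subsection*{Quotients of Hilbert modular $L$-functions.}
We now allow newforms over all totally real fields at once, and exponents of both signs. For $k$ totally real, let $\cR(k)$ be the group of virtual representations of $G_k$ generated by the $\Ind_{k'}^k\rho_f$, where $k'\supseteq k$ is totally real and $f$ is a newform over $k'$.

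We use the potential modularity theorem in the following form. Let $Y$ be a two-dimensional constituent of the Tate module of an abelian variety over a totally real field $k$. Then there is a finite totally real Galois extension $k'/k$ such that $Y|_{k''}$ is attached to a newform whenever $k\subseteq k''\subseteq k'$ and $\Gal(k'/k'')$ is solvable. See \cite{taylor-fm} and \cite[Theorem 5.4.1 and Lemma 2.2.2]{blggt}. These results apply because $Y$ belongs to the compatible system of a simple variety of $\GL_2$-type, which is irreducible and totally odd and has Hodge--Tate weights $0$ and $1$. By Lemma \ref{lem:constituents}(2), it stays irreducible over totally real extensions. Writing the trivial character of $\Gal(k'/k)$ by Brauer's theorem and tensoring with $Y$, we get
\begin{equation}\label{eq:potential}
Y\in\cR(k).
\end{equation}

\begin{lemma}\label{lem:brauer}
If $A/\Q$ becomes of $\GL_2$-type over a totally real Galois number field $k$, then $V(A)\in\cR(\Q)$.
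\end{lemma}

\begin{proof}
Let $R$ be a constituent of $V(A)$ and let $W$ be a constituent of $R|_k$, so that $\dim W=2$. Let $G_{k_0}$ be the stabilizer of the isomorphism class of $W$, and put $H=\Gal(k/k_0)$. By Clifford's theorem $R=\Ind_{k_0}^\Q R_0$, where $R_0|_k$ is a power of $W$.

The obstruction to extending $W$ to $G_{k_0}$ lies in $H^2(H,\Ql^*)$. It is represented by a cocycle with values in a finite group $Z$ of roots of unity. Let $\widetilde H$ be the corresponding central extension of $H$ by $Z$. Then $W$ extends to a representation $P$ of the fibre product $G_{k_0}\times_H\widetilde H$, on which $Z$ acts by a character $\omega$. The space $T=\Hom_{G_k}(P,R_0)$ is a representation of the finite group $\widetilde H$, on which $Z$ acts by $\omega^{-1}$. Evaluation gives an isomorphism $P\otimes T\simeq R_0$.

By Brauer's theorem, $T=\sum m_i\Ind_{H_i}^{\widetilde H}\chi_i$ with $m_i\in\Z$ and $\dim\chi_i=1$. Since $Z$ is central, $\Ind_{H_i}^{H_iZ}\chi_i$ is a sum of one-dimensional representations, so we may assume that $Z\subseteq H_i$. Taking the part on which $Z$ acts by $\omega^{-1}$, we may also assume that $\chi_i|_Z=\omega^{-1}$ for all $i$.

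Let $k_i\subseteq k$ be the fixed field of $H_i/Z$. Then $Y_i=P\otimes\chi_i$ is trivial on $Z$, so it is a representation of $G_{k_i}$ extending $W$. The projection formula gives
$$R=\sum m_i\Ind_{k_i}^\Q Y_i.$$
By Frobenius reciprocity, $Y_i$ is a two-dimensional constituent of $V(\Res_{k/k_i}A_k)$. Hence $Y_i\in\cR(k_i)$ by \eqref{eq:potential}, and $R\in\cR(\Q)$.
\end{proof}

\begin{theorem}\label{thm:quotients}
Let $B$ be an abelian variety over a number field $K$. Let $N\supseteq K$ be a Galois number field over which all the homomorphisms between the conjugates of $B$ are defined, and let $k$ be the maximal totally real subfield of $N$. The following are equivalent.
\begin{enumerate}
\item There are totally real fields $k_i$, newforms $f_i$ over $k_i$, and integers $m_i$, such that $L(B/K,s)=\prod L(f_i,s)^{m_i}$ up to the Euler factors at finitely many rational primes.
\item Every simple factor of $B_{Kk}$ satisfies conditions \textup{(a)--(c)} of Theorem \ref{thm:main} for the extension $Kk/k$.
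\end{enumerate}
\end{theorem}

\begin{proof}
Put $A=\Res_{K/\Q}B$. All its endomorphisms are defined over $N$. By Chebotarev's theorem, (1) says that $V(A)\in\cR(\Q)$. The field $k$ is Galois over $\Q$, so by Mackey's formula $V(A)|_k$ is a sum of conjugates of $\Ind_{Kk}^kV(B_{Kk})$. By Theorem \ref{thm:main}, (2) therefore says that $A_k$ is of $\GL_2$-type. So (2) implies (1) by Lemma \ref{lem:brauer}.

Assume (1), and let $k'$ be a totally real Galois number field containing $k$ and all the $k_i$. Then $V(A)|_{k'}$ is an integral combination of two-dimensional representations. Its constituents have dimension at most $2$, and exactly $2$ by Lemma \ref{lem:constituents}(2). Since $k'\cap N=k$, the groups $G_{k'}$ and $G_k$ have the same image in $\Gal(N/\Q)$. Hence $\End_{k'}(A)=\End_k(A)$. By \eqref{eq:faltings}, the constituents of $V(A)|_k$ stay irreducible on $G_{k'}$, so they have dimension $2$.
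\end{proof}

For example, let $B/K$ be the base change of an elliptic curve over $\Q$ without CM, and take for $N$ the Galois closure of $K$. Condition (2) reduces to $Kk/k$ being abelian, or equivalently to $N/k$ being abelian. The group $\Gal(N/k)$ is generated by the complex conjugations in $\Gal(N/\Q)$. So $L(B/K,s)$ has an expression as in (1) if and only if these complex conjugations commute with each other.

\section{CM elliptic curves}

In this section we determine the fields over which a given CM elliptic curve has a strongly modular model. Let $\cO$ be the order of discriminant $\Delta$ in an imaginary quadratic field $M$, and let $j=j(\C/\cO)$. Every singular modulus of discriminant $\Delta$ is conjugate to $j$, and conjugation does not change $L$-functions, so it is enough to treat this value. It is real and lies in $M^\ab$.

Put $\widehat\cO=\cO\otimes\widehat\Z$, and let $\kappa$ denote complex conjugation on this ring. The group $\cN=\widehat\cO^*\rtimes\langle\kappa\rangle$ acts faithfully on $\widehat\cO$. Fix an elliptic curve $B_0/\Q(j)$ with invariant $j$. An isomorphism $B_0(\C)\simeq\C/\cO$ identifies its adelic Tate module with $\widehat\cO$. An element of $G_{\Q(j)}$ acts $\cO$-linearly if it fixes $M$, and antilinearly otherwise. So the Galois action is a homomorphism $\rho_0\colon G_{\Q(j)}\to\cN$.

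We recall the main theorem of complex multiplication \cite[Theorems 5.4 and 5.7]{shimura-book}. The Artin map identifies $\widehat\cO^*/\cO^*$ with $\Gal(M^\ab/M(j))$, and if $\sigma$ restricts to the Artin symbol of $x\in\widehat\cO^*$, then $\rho_0(\sigma)\in x^{-1}\cO^*$. Since complex conjugation fixes $j$ and does not fix $M$, it follows that $\rho_0$ induces an isomorphism
$$\Gal(M^\ab/\Q(j))\simeq\cN/\cO^*.$$
For a number field $K$ with $\Q(j)\subseteq K\subseteq M^\ab$, let $\cN_K\subseteq\cN$ be the preimage of $\Gal(M^\ab/K)$. We obtain an exact sequence of profinite groups
\begin{equation}\label{eq:sequence}
1\longrightarrow\cO^*\longrightarrow\cN_K\longrightarrow\Gal(M^\ab/K)\longrightarrow1.
\end{equation}

\begin{lemma}\label{lem:split}
There is a strongly modular elliptic curve over $K$ with invariant $j$ if and only if $\Q(j)\subseteq K\subseteq M^\ab$ and \eqref{eq:sequence} splits.
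\end{lemma}

\begin{proof}
We may assume that $j\in K$. The curves over $K$ with invariant $j$ are the twists of $B_0$ by continuous cocycles $\xi\colon G_K\to\cO^*$, and the Galois action on the twist is $\xi\rho_0$. Conjugation by $\rho_0(\sigma)$ acts on $\cO^*$ as $\sigma$ does. So a map $\xi$ is a cocycle if and only if $\xi\rho_0$ is a homomorphism. The actions that occur are therefore all the continuous homomorphisms $G_K\to\cN$ congruent to $\rho_0$ modulo $\cO^*$.

By Corollary \ref{cor:torsion}, a twist is strongly modular if and only if $K\subseteq M^\ab$ and its homomorphism factors through $\Gal(M^\ab/K)$. Such a homomorphism is the same as a splitting of \eqref{eq:sequence}.
\end{proof}

We call $\Delta$ \emph{exceptional} if $\Delta=-4m$, where $m>1$ and every prime factor of $m$ is congruent to $1$ modulo $4$. The fundamental discriminants of this form are also the exceptional ones in the theory of CM $\Q$-curves over the Hilbert class field \cite{gross,nakamura}. In view of Corollary \ref{cor:torsion}, the case $K=M(j)$ of the following theorem is a result of Campagna and Pengo \cite[Theorem 5.11]{cp}.

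\begin{theorem}\label{thm:models}
Let $K$ be a number field containing $j$.
\begin{enumerate}
\item If $\Delta$ is not exceptional, there is a strongly modular elliptic curve over $K$ with invariant $j$ if and only if $K\subseteq M^\ab$.
\item If $\Delta$ is exceptional, there is such a curve if and only if $K\subseteq M^\ab$ and $-1$ is not in the closed subgroup generated by the squares of $\cN_K$. The last condition fails for $K=\Q(j)$. It holds if $M\subseteq K$ and $M\neq\Q(\sqrt{-1})$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:split} we may assume that $K\subseteq M^\ab$. A splitting of \eqref{eq:sequence} for $\Q(j)$ restricts to one for $K$. If $\Delta=-3$ or $-4$, then $\Q(j)=\Q$ and $B_0$ is strongly modular, so (1) holds.

Assume from now on that $\Delta<-4$, so that $\cO^*=\{\pm1\}$. Then \eqref{eq:sequence} splits if and only if some continuous character $\cN_K\to\{\pm1\}$ is nontrivial on $-1$. This happens if and only if $-1$ lies outside the closed subgroup generated by the squares.

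Take first $K=\Q(j)$. Since $(y\kappa)^2=y\bar y$, that subgroup is $\prod_pS_p$, where
$$S_p=\{x^2y\bar y: x,y\in\cO_p^*\},\qquad\cO_p=\cO\otimes\Z_p.$$
We must show that $-1\in S_p$ for all $p$ if and only if $\Delta$ is exceptional.

Suppose that a prime $p\equiv3\pmod4$ divides $\Delta$. Then $\cO_p$ is local with residue field $\mathbb F_p$, and the elements of $S_p$ reduce to squares. So $-1\notin S_p$.

Suppose that $\Delta$ has no such prime factor. Then $|\Delta|\not\equiv3\pmod4$, so $\Delta=-4m$ with $m>1$, and $\cO=\Z[\sqrt{-m}]$. If $p\equiv1\pmod 4$, then $-1$ is a square in $\Z_p$. If $p\equiv3\pmod4$, then $p\nmid\Delta$ and the norm $\cO_p^*\to\Z_p^*$ is onto. So $-1\in S_p$ for all odd $p$, and it remains to see that $-1\in S_2$ if and only if $m$ is odd.

If $m$ is odd, take $x=\sqrt{-m}$ and $y=x^{-1}$. Now let $m$ be even, and suppose that $x^2y\bar y=-1$. Write $x=a+b\sqrt{-m}$. Then $a$ is odd because $x$ is a unit, and $ab=0$ because $x^2\in\Z_2$. So $x\in\Z_2$, and $-1$ is the norm $u^2+mv^2$ of $xy$. Here $u$ is odd, so $mv^2\equiv6\pmod8$ and hence $m\equiv6\pmod8$. But then $m/2$ has a prime factor congruent to $3$ modulo $4$, a contradiction.

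Finally, let $M\subseteq K$. Then $\cN_K\subseteq\widehat\cO^*$ is abelian and compact, so its squares already form a closed subgroup. If $M\neq\Q(\sqrt{-1})$, some prime $p\equiv3\pmod4$ splits in $M$, and $-1$ is not a square in $\cO_p$.
\end{proof}

\subsection*{A concrete example: $j=0$.}
Let $M=\Q(\sqrt{-3})$, and for $a\in K^*$ let $B_a$ be the curve $Y^2=X^3+a$. By Corollary \ref{cor:torsion} over $\Q$, the torsion of $B_1$ is defined over $M^\ab$. It contains the point $(2,3)$. If $u^6=a$, then $(x,y)\mapsto(u^2x,u^3y)$ is an isomorphism $B_1\to B_a$. Therefore
$$B_a/K\ \text{ is strongly modular}\quad\Longleftrightarrow\quad K(\sqrt[6]a)\subseteq M^\ab.$$

For $K=\Q(\sqrt[3]2)$ and $a=1$ the condition holds. The curves $B_1$, $B_4$ and $B_{16}$ are isomorphic over $K$, and over $\Q$ they have conductors $36$, $108$ and $27$. So they are the three simple factors of $\Res_{K/\Q}B_1$, and $L(B_1/K,s)$ is the product of the $L$-functions of three newforms of these levels.

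For $K=M$ the condition holds for every $a$. When $a=2+\sqrt{-3}$, the curve has bad reduction at only one of the two primes above $7$, so it is not $K$-isogenous to its conjugate.

For $K=M(\sqrt{-1},\sqrt2)$ and $a=2\sqrt2$, the curve $B_a$ is a $K/M$-building block. Indeed, its only other conjugate is $B_{-a}$, and $(x,y)\mapsto(-x,\sqrt{-1}\,y)$ is a compatible isomorphism. The extension $K/M$ is abelian, but $\sqrt[6]a=\sqrt[4]2$ is not in $M^\ab$. So $B_a/K$ is not strongly modular, and its cocycle is not symmetric. The symmetry condition therefore cannot be dropped in the CM case.

\subsection*{A concrete example: $j=632000+282880\sqrt5$.}
This is the invariant of $\Z[\sqrt{-5}]$, whose discriminant $-20$ is the first exceptional one. Let $K=\Q(j)=\Q(\sqrt5)$. Every elliptic curve over $K$ with this invariant is strongly modular over $K/K$, by Theorem \ref{thm:main}. By Theorem \ref{thm:models}, none of them has an $L$-function that is a product of $L$-functions of classical newforms. Over $M(j)=\Q(\sqrt5,\sqrt{-1})$ the same theorem provides a strongly modular model.

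\end{document}
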